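\documentclass[a4paper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}
\title{Vinogradov's Theorem with Polynomially Thin Sets\\ of Fouvry--Iwaniec Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $3/10<\theta\le 1/2$. We prove that every large $x\equiv 3\,(4)$ is a sum of three primes of the form $p=k^2+l^2$ with $l$ prime and $l\le p^{\theta}$. There are fewer than $x^{1/2+\theta}$ such primes up to $x$. We also prove Roth's theorem for these primes and an asymptotic formula for the ternary problem, which was open even without a restriction on the size of $l$. The two main ingredients are a minor arc estimate that allows an arbitrary weight on $l$ and a restriction estimate below the third moment.
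\end{abstract}

\section{Introduction}
This paper concerns the ternary Goldbach problem in a set of primes that is thin by a power. Fouvry and Iwaniec \cite{foi} showed that $k^2+l^2$ is prime infinitely often with $l$ prime. Grimmelt \cite{gri} proved that every large $x\equiv3\,(4)$ is a sum of three such primes. His proof uses the transference principle of Matom\"aki, Maynard and Shao \cite{mms}. It leaves open both the minor arc estimate for these primes and the asymptotic formula.

The Fouvry--Iwaniec primes are sparser than all primes by only one logarithm. We consider the much smaller sets
\[
\mathcal P_\theta=\{p=k^2+l^2:\ k\in\mathbb N,\ p\text{ and }l\text{ prime},\ l\le p^\theta\}.
\]
Thus $\mathcal P_{1/2}$ is the set studied in \cite{gri}. We shall see that for $3/10<\theta\le1/2$ the set $\mathcal P_\theta$ has $\asymp x^{1/2+\theta}(\log x)^{-2}$ elements up to $x$.

\begin{theorem}\label{main}
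Let $3/10<\theta\le 1/2$. Every sufficiently large $x\equiv3\,(4)$ is a sum of three elements of $\mathcal P_\theta$.
\end{theorem}

We can count the representations. Put
\[
R(x,H)=\sum_{\substack{k_j\ge1,\ 1\le l_j\le H\\ \sum_{j\le3}(k_j^2+l_j^2)=x}}\ \prod_{j=1}^3\Lambda(k_j^2+l_j^2)\Lambda(l_j).
\]
Let $\chi$ be the nontrivial character modulo $4$. Let $U(q)$ be the set of classes $u=k+il$ modulo $q$ with $(l(k^2+l^2),q)=1$, and define
\begin{align*}
\fc&=\frac4\pi\prod_p\Bigl(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Bigr),\\
\mathfrak S(x)&=4\prod_{p>2}\frac{p}{|U(p)|^3}\,\#\bigl\{(u_1,u_2,u_3)\in U(p)^3:|u_1|^2+|u_2|^2+|u_3|^2\equiv x\,(p)\bigr\}.
\end{align*}

\begin{theorem}\label{asymp}
Let $\epsilon,A>0$. For $x\equiv3\,(4)$ and $x^{3/10+\epsilon}\le H\le x^{1/2}$ we have
\[
R(x,H)=\frac\pi4\,\fc^3\,\mathfrak S(x)\int_{[0,H]^3}(x-|\mathbf t|^2)_+^{1/2}\,d\mathbf t+O_{\epsilon,A}\Bigl(\frac{H^3x^{1/2}}{(\log x)^A}\Bigr).
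\]
The main term is $\asymp H^3x^{1/2}$.
\end{theorem}

The case $H=x^{1/2}$ is the formula predicted in \cite{gri}. The Roth-type theorem of that paper also extends.

\begin{theorem}\label{roth}
Let $3/10<\theta\le1/2$. A subset of $\mathcal P_\theta$ of positive upper relative density contains infinitely many nontrivial three-term progressions.
\end{theorem}

Wirsing \cite{wir} showed by a random construction that there are very thin sets of primes for which Vinogradov's theorem holds. Among explicit sets, most attention since Balog and Friedlander \cite{bf} has gone to the Piatetski-Shapiro primes. For these, Sun, Du and Pan \cite{sdp} reach sets of size $x^{\gamma}$ with $\gamma>35/41=0.853\ldots$, and the asymptotic formula is known for $\gamma>498/569=0.875\ldots$ (see \cite{ss}). Theorems \ref{main} and \ref{asymp} have $\gamma>4/5$.

Primes $k^2+l^2$ with $l$ small are a classical approximation to Landau's problem. Harman and Lewis \cite{hl} found them with $l\le p^{0.119}$, but there $l$ is not required to be prime. Merikoski \cite{mer} counts them when $l\asymp\sqrt x$ runs through any set of $x^{2/5+\epsilon}$ primes. Neither paper treats additive questions.

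We use the classical Circle Method, and there are two obstacles. The first is the minor arc estimate. In \cite{gri} the difficult case arises when both von Mangoldt functions are replaced by Type II sums. We decompose only the outer one and treat $\Lambda(l)$ as an arbitrary weight. Following Fouvry and Iwaniec, we factor in $\Z[i]$ and apply Cauchy's inequality, which produces two Gaussian integers $z_1,z_2$. In coordinates adapted to the lattice $\Z z_1+\Z z_2$, the two copies of the weight depend on different variables, while the phase contains their product. This gives cancellation whatever the weight is. The removal of weights on the coordinates by further applications of Cauchy's inequality is in the spirit of Green and Sawhney \cite{gs}.

The second obstacle is that Parseval's identity loses a factor $x^\kappa$ for a set of size $x^{1-\kappa}$. As in \cite{sdp}, we replace it by an $L^\fq$ estimate with $\fq<3$. If the normalised Fourier transform of the ambient set is $O(x^{-\sigma})$ on the minor arcs, Bourgain's method \cite{bou} gives $\fq>2+2\kappa/\sigma$. So even square root cancellation, $\sigma=(1-\kappa)/2$, would allow only $\kappa<1/5$. We reach this limit without any pointwise bound, by separating two cases according to whether the large values form clusters. The primes $a^2+b^4$ of Friedlander and Iwaniec \cite{fri} have $\kappa=1/4$, and our method does not give a three primes theorem for them.

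\subsection{Outline and Notation}
Throughout, $x$ is large and
\[
\LL=\log x,\qquad K=x^{1/2},\qquad x^{3/10}\le H\le K,\qquad \eta=H/K\ge x^{-1/5}.
\]
We write $u=k+il$. The letters $I$ and $J$ denote subintervals of $[1,K]$ and $[1,H]$. A weight $\lambda$ is supported on $[1,H]$, and $\hat\lambda(\xi)=\sum_l\lambda(l)e(\xi l)$. The \emph{content} of a Gaussian integer is the greatest common divisor of its coordinates, and \emph{primitive} means of content $1$. We write $|z|\sim Z$ for $Z<|z|\le2Z$.

Up to the end of Section \ref{minor}, $\delta$ satisfies $\LL^{-A}\le\delta\le\LL^{-1}$ for some fixed $A$, and $x$ is large in terms of $A$. The notation $X\lesssim X'$ means $X\le\delta^{-C}X'$ with an absolute constant $C$. It absorbs fixed powers of $\LL$, and $\delta^{-C}=x^{o(1)}$.

The theorems follow from three propositions.

\begin{prop}\label{Pmajor}
Let $A>0$, $q\le\LL^A$ and $c\in\Z[i]/q\Z[i]$. Then
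\[
\sum_{\substack{k\in I,\ l\in J\\ u\equiv c\,(q)}}\Lambda(|u|^2)\Lambda(l)=\fc\,|I||J|\,\frac{1_{c\in U(q)}}{|U(q)|}+O_A(KH\LL^{-A}).
\]
\end{prop}

\begin{prop}\label{Pminor}
Let $|\lambda|\le1$ and $\alpha\in\R$. If
\[
\Bigl|\sum_{k\in I}\sum_{l}\Lambda(k^2+l^2)\lambda(l)e(\alpha k^2)\Bigr|\ge\delta KH,
\]
then $\|q\alpha\|\lesssim1/x$ for some integer $1\le q\lesssim1$.
\end{prop}

\begin{prop}\label{PLq}
Let $0<\epsilon<1/6$, $\fq=2/(2/3+\epsilon/4)$ and $K^{3/5+\epsilon}\le H\le K$. If $|c_{k,l}|\le1$, then
\[
\int_0^1\Bigl|\sum_{k\le K}\sum_{l\le H}c_{k,l}\,e\bigl(\alpha(k^2+l^2)\bigr)\Bigr|^{\fq}d\alpha\ll_\epsilon\LL^{O_\epsilon(1)}(KH)^{\fq}K^{-2}.
\]
\end{prop}

Section \ref{prel} collects standard tools, and Section \ref{dec} reduces sums over primes to Type I and II sums. The three propositions are proved in Sections \ref{major}, \ref{minor} and \ref{Lq}. The theorems are deduced in Section \ref{conc}. For the large sieve, Vaughan's identity and the basic theory of $L$-functions we refer to \cite{ik}.

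\section{Preliminary Results}\label{prel}
\subsection{Divisor Sums and Polynomial Phases}
A nonzero $u$ has at most $4\tau(|u|^2)^2$ divisors in $\Z[i]$.

\begin{lemma}\label{div}
If $x^{1/5}\le X_1,X_2\le x^{1/2}$ and $r\ge1$, then
\[
\sum_{\substack{|k|\le X_1,\ |l|\le X_2\\u\ne0}}\tau(|u|^2)^r\ll_rX_1X_2\LL^{O_r(1)}.
\]
\end{lemma}
\begin{proof}
By Landreau's inequality \cite{lan}, $\tau(n)^r\ll_r\sum_{d|n,\,d\le n^{1/10}}\tau(d)^{O_r(1)}$. The congruence $k^2+l^2\equiv0\,(d)$ has at most $d\tau(d)$ solutions, and each class contains $O(X_1X_2/d^2)$ of our points.
\end{proof}

\begin{lemma}\label{weyl}
Suppose that $T,T_1,T_2$ and $1/\kappa$ exceed a sufficiently large power of $1/\delta$. In each of the following cases the conclusion holds for some integer $1\le q\lesssim1$.
\begin{enumerate}[(i)]
\item Let $P(t)=\gamma t^d+\cdots$ be a real polynomial, $1\le d\le4$. If $\|P(t)\|\le\kappa$ for $\gtrsim T$ integers in an interval of length $T$, then $\|q\gamma\|\lesssim\kappa T^{-d}$.
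\item If $|\sum_te(\gamma t^2+\beta t)|\gtrsim T$, the sum being over an interval of length at most $T$, then $\|q\gamma\|\lesssim T^{-2}$.
\item Let $\Omega$ be a convex subset of a $T_1\times T_2$ box and $|a|,|b|\le1$. If $|\sum_{(t_1,t_2)\in\Omega}a(t_1)b(t_2)e(\gamma t_1t_2)|\gtrsim T_1T_2$, then $\|q\gamma\|\lesssim(T_1T_2)^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is contained in \cite[Lemma 4.5]{gt12}. In (ii) we square the sum and use the bound for geometric series. This shows that $\|2\gamma h\|\lesssim1/T$ for $\gtrsim T$ integers $|h|\le T$, and (i) applies with $d=1$. In (iii) we apply Cauchy's inequality in $t_1$. For fixed $t_2,t_2'$ the variable $t_1$ then runs through an interval. Hence $\|\gamma h\|\lesssim1/T_1$ for $\gtrsim T_2$ integers $|h|\le T_2$, and (i) applies again.
\end{proof}

\subsection{Gaussian Primes in Thin Rectangles}
Let $\Lambda_G$ be the von Mangoldt function of $\Z[i]$. We have $\Lambda_G(u)=\Lambda(|u|^2)$ unless $|u|^2$ is a proper prime power. There are only $x^{1/2+o(1)}$ such $u$ with $|u|^2\ll x$, so we pass freely between the two functions. Results of the following kind are well known, see for instance \cite{cs}. We include a proof of the version we need.

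\begin{lemma}\label{hecke}
Let $A>0$, $q\le\LL^A$ and $c\in(\Z[i]/q\Z[i])^\times$. Then
\[
\sum_{\substack{k\in I,\ l\in J\\u\equiv c\,(q)}}\Lambda_G(u)=\frac4\pi\,\frac{|I||J|}{|(\Z[i]/q\Z[i])^\times|}+O_A(KH\LL^{-A}).
\]
\end{lemma}
\begin{proof}
Constants in this proof may depend on $A$. At an admissible cost we replace the indicator of the rectangle by a smooth function $\Psi$ supported on $k\ge K\LL^{-O(1)}$, whose derivatives with respect to $k/K$ and $l/H$ are bounded by powers of $\LL$. Write $\Psi(u)=\sum_jV_j(|u|^2/x)(u/|u|)^j$. Then $V_j$ is supported in $[\LL^{-O(1)},O(1)]$ and
\[
V_j^{(m)}\ll_{m,n}\eta\LL^{O_{m,n}(1)}(1+\eta|j|)^{-n}.
\]
Detect the congruence with characters $\chi_q$ of $(\Z[i]/q\Z[i])^\times$. Only those $\psi(u)=\chi_q(u)(u/|u|)^j$ that are trivial on units contribute, and these are Hecke characters. The principal character gives the main term, by the prime ideal theorem. To the others we apply the explicit formula. Put $T=x^{0.21}$. Indices $|j|>T$ and zeros $\rho=\beta+i\gamma$ with $|\gamma|>T$ are negligible. It therefore suffices to show, for fixed $\chi_q$ and $|t|\le T$, that
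\begin{equation}\label{zeros}
\sum_{|j|\le T}\ \sum_{\rho:\ |\gamma-t|\le1}x^{\beta-1}\ll\exp(-\LL^{1/5}).
\end{equation}
Each $j$ contributes $O(\LL)$ zeros, so zeros with $\beta\le1/2$ are harmless.

Coleman \cite[Theorem 2]{col} showed that there are no zeros with
\[
1-\beta\le c_0/\max\{\log 2q,\ (\log V)^{2/3}(\log\log V)^{1/3}\},\qquad V=|j|+|\gamma|+10,
\]
apart from a possible real zero when $j=0$ and $\psi$ is real. For that zero Siegel's bound $1-\beta\gg_\epsilon q^{-\epsilon}$ holds \cite{fog}. Thus $\beta\le1-\LL^{-3/4}$ in \eqref{zeros}. It remains to show that for $\sigma\ge1/2$ at most $x^{0.88(1-\sigma)}\LL^{O(1)}$ values of $j$ have a zero with $\beta\ge\sigma$.

The analytic conductor is $O(q^2T^2)$. So at such a zero, the Dirichlet series of $L(s,\psi)$, smoothly truncated at norm $x^{0.43}$, is $O(1/x)$. Multiply it by $\sum_{N\mathfrak a\le x^{0.01}}\mu\psi(\mathfrak a)N\mathfrak a^{-\rho}$. The product has constant term $1$ and no other terms of norm at most $x^{0.01}$. Hence one of its dyadic blocks of larger norm is $\gg1/\LL$. A bounded power of this block is supported on norms $\asymp M$ with $T\le M\ll x^{0.44}$, and it has divisor-bounded coefficients. For any such coefficients $a_u$,
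\[
\sum_{|j|\le T}\Bigl|\sum_{|u|^2\asymp M}a_u\Bigl(\frac u{|u|}\Bigr)^j\Bigr|^2\ll T\sum_u|a_u|^2\,\#\{v:|v|^2\asymp M,\ |\arg(v/u)|\le1/T\}\ll M^2\LL^{O(1)}.
\]
Here we used that, if $u$ has content $g$, the points $v$ lie on $O(1+M/(gT))$ lines parallel to $u$, each containing $O(g)$ of them. Partial summation removes the factor $N\mathfrak a^{-(\rho-it)}$, and we obtain at most $M^{2-2\sigma}\LL^{O(1)}$ values of $j$.
\end{proof}

\section{Combinatorial Decomposition}\label{dec}
In this section
\[
\Phi(u)=1_I(k)e(\phi(k))\lambda(l),\qquad\sum_l|\lambda(l)|^2\le H,
\]
where $\phi$ is any real function. For Gaussian integers $z_1,z_2$ put
\[
E(z_1,z_2)=\sum_{w\in\Z[i]}\Phi(\bar z_1w)\overline{\Phi(\bar z_2w)}.
\]

\begin{lemma}\label{vaughan}
Let $1\le Y\le x^{0.01}$, and suppose that $|\sum_u\Lambda(|u|^2)\Phi(u)|\ge\delta KH$. We can restrict $k$ and $l$ to subintervals, with $k\gtrsim K$ on the first, so that one of the following holds. The implied exponents do not depend on $Y$.
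\begin{enumerate}[(I)]
\item For some $Z$ with $1/4\le Z^2\le KY$,
\[
\sum_{|z|\sim Z}\Bigl|\sum_{u:\ z|u}\Phi(u)\Bigr|\gtrsim KH.
\]
\item For some $Z$ with $x^{0.21}\le Z^2\le2K/Y$,
\[
\sum_{\substack{|z_1|,|z_2|\sim Z\\ \text{primitive}}}|E(z_1,z_2)|\gtrsim H^2Z^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By H\"older's inequality and Lemma \ref{div}, any set $\mathcal E$ of at most $\kappa KH$ points satisfies
\begin{equation}\label{triv}
\sum_{u\in\mathcal E}\tau(|u|^2)^2|\Phi(u)|\ll\kappa^{1/4}KH\LL^{O(1)}.
\end{equation}
So we may discard $k\le\delta^CK$ and replace $\Lambda(|u|^2)$ by $\Lambda_G(u)$. On the remaining range, Vaughan's identity for ideals gives
\[
\Lambda_G=\mu_{\le x^{0.55}}*\log N-\mu_{\le x^{0.55}}*(\Lambda_G)_{\le x^{0.22}}*1+\mu_{>x^{0.55}}*\bigl((\Lambda_G)_{>x^{0.22}}*1\bigr),
\]
where the subscripts restrict the norm. In the first term we write the logarithm of the cofactor of $z$ as $\log|u|^2-\log|z|^2$. Cut the ranges of $k$ and $l$ into $\lesssim1$ intervals, so that $\log|u|^2$ is constant on each rectangle up to a large power of $\delta$. By \eqref{triv} we may treat it as constant, and we pass to one rectangle.

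The first two terms now have the form $\sum_{z|u}a_z$, with $|z|^2\le x^{0.77}$ and $a_z\ll\LL$. If the part with $|z|^2\le KY$ contributes $\gtrsim KH$, we are in case (I). In the rest, and in the third term, $u$ is a product of two factors with coefficients $O(\LL)$, and one factor has norm in $[x^{0.22},2K/Y]$. Write this factor as $g\bar z$ with $g\in\mathbb N$ and $z$ primitive. Only $O(KH/G)$ points $u$ have content greater than $G$, so by \eqref{triv} we may assume $g\lesssim1$. Fix $g$, move it into the other factor $w$, and fix a dyadic range $|z|\sim Z$. There are $O(K^2/Z^2)$ possible $w$, and Cauchy's inequality in $w$ gives (II).
\end{proof}

In case (II) we always write
\[
\bar z_jw=k_j+il_j,\qquad\Delta=\Im(\bar z_1z_2),\qquad D=\eta Z^2,\quad\text{so that}\quad x^{0.01}\le D\le2H/Y.
\]

\begin{lemma}\label{geom}
In case (II) the following hold.
\begin{enumerate}[(a)]
\item $E(z_1,z_2)=0$ unless $|\Delta|\lesssim D$. Given $z_1$ and $\Delta$, there are $O(1)$ choices of $z_2$.
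\item The pairs with $\Delta=0$ contribute $O(H^2Z^2x^{-0.005})$.
\item If $\Delta\ne0$, then $w\mapsto(l_1,l_2)$ is a bijection from $\Z[i]$ onto $\{(l_1,l_2)\in\Z^2:l_2\equiv\omega l_1\,(\Delta)\}$, for some $\omega$ coprime to $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $|w|^2\Delta=l_1k_2-l_2k_1\ll KH$ and $|w|\gtrsim K/Z$, which bounds $\Delta$. As $z_1$ is primitive, $\Delta$ determines $z_2$ modulo $\Z z_1$. This proves (a).

If $\Delta=0$, then $z_2=\pm z_1$. These pairs contribute $\ll\sum_{z,w}|\Phi(\bar zw)|^2\le x^{o(1)}KH=x^{o(1)}H^2Z^2/D$, which proves (b).

The map in (c) is linear, of determinant $\pm\Delta$, and sends $z_2$ to $(\Delta,0)$ and $z_1$ to $(0,-\Delta)$. So its image is the preimage of a subgroup of order $|\Delta|$ of $(\Z/\Delta\Z)^2$. By primitivity this subgroup projects onto both factors. It is therefore the graph of an automorphism.
\end{proof}

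\section{The Major Arcs}\label{major}
We first show that a weight on $l$ with small Fourier transform is negligible.

\begin{lemma}\label{linear}
Let $\Phi$ be as in Section \ref{dec}, with $\phi(k)=\alpha k$. If $|\sum_u\Lambda(|u|^2)\Phi(u)|\ge\delta KH$, then $\|\hat\lambda\|_\infty\gtrsim H$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{vaughan} with $Y=\delta^{-C_0}$, where $C_0$ is a large absolute constant. Restricting $\lambda$ to an interval increases $\|\hat\lambda\|_\infty$ by a factor $O(\LL)$, which is harmless.

\emph{Case (I).} Let $z$ have content $g$, and put $m=|z|^2/g$. There is an integer $\nu$ such that $z|u$ if and only if $g|l$ and $k\equiv\nu l\,(m)$. Put $j=\lceil K/m\rceil$ and expand $1_I(k)e(\alpha k)$ on $[1,jm]$ in additive characters modulo $jm$. The coefficients have $\ell^1$ norm $O(\LL)$, and
\[
\sum_{\substack{k\,(jm)\\k\equiv\nu l\,(m)}}e\Bigl(\frac{rk}{jm}\Bigr)=j\,1_{j|r}\,e\Bigl(\frac{r\nu l}{jm}\Bigr).
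\]
Detecting $g|l$ by additive characters as well, we get
\[
\sum_{u:\ z|u}\Phi(u)\ll\LL(Kg|z|^{-2}+1)\|\hat\lambda\|_\infty.
\]
Summing over $z$ gives $KH\lesssim(K+Z^2)\|\hat\lambda\|_\infty$, and $Z^2\lesssim K$.

\emph{Case (II).} Let $\Delta\ne0$. Write $1_I(k)e(\alpha k)=\int_0^1c(\xi)e(\xi k)\,d\xi$ with $\int|c|\ll\LL$. Since $k_1,k_2$ are real linear combinations of $l_1,l_2$, Lemma \ref{geom}(c) and Cauchy's inequality give
\[
E(z_1,z_2)\ll\LL^2\sup_\xi\sum_{a\,(\Delta)}\Bigl|\sum_{l\equiv a\,(\Delta)}\lambda(l)e(\xi l)\Bigr|^2\le\LL^2\sum_{h\equiv0\,(\Delta)}|b(h)|,
\]
where $b(h)=\sum_l\lambda(l+h)\overline{\lambda(l)}$. We have $b(0)\le H$ and $\sum_h|b(h)|^2=\int|\hat\lambda|^4\le H\|\hat\lambda\|_\infty^2$. By parts (a) and (b) of Lemma \ref{geom},
\[
H^2\lesssim DH+\sum_{0<|h|\le H}\tau(|h|)|b(h)|\lesssim H^2/Y+H\|\hat\lambda\|_\infty.
\]
These exponents do not depend on $C_0$, so the first term on the right can be dropped when $C_0$ is large.
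\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmajor}]
Let $R=\LL^B$ with $B$ large in terms of $A$, and put
\[
\Lambda_R(l)=\sum_{r\le R}\frac{\mu(r)}{\varphi(r)}c_r(l),
\]
where $c_r$ is the Ramanujan sum. The large sieve gives $\sum_{l\le H}|\Lambda_R(l)|^2\ll H\LL$. Moreover
\[
\sum_{l\in J}(\Lambda-\Lambda_R)(l)e(\xi l)\ll H\LL^4R^{-1/2}\qquad(\xi\in\R).
\]
Indeed, if $|\xi-a/r|\le R/(rH)$ for a reduced fraction with $r\le R$, the two sums have the same main term by the Siegel--Walfisz theorem. Otherwise both are small, the first by Vinogradov's estimate and the second by summing geometric series.

Apply Lemma \ref{linear} to $\lambda=\LL^{-1}(\Lambda-\Lambda_R)1_J$ and its twists by additive characters modulo $q$. It shows that we may replace $\Lambda(l)$ by $\Lambda_R(l)$. By Lemma \ref{hecke} with moduli $qr$, our sum is then
\[
\frac4\pi|I||J|\sum_{r\le R}\frac{\mu(r)}{\varphi(r)}\,\mathbb E\bigl[c_r(l)1_{u\equiv c\,(q)}\bigr]+O(KH\LL^{-A}),
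\]
where $\mathbb E$ is the mean over invertible classes $u$. This mean factors over primes, and $\mathbb E[c_p(l)]=\chi(p)/(p-\chi(p))$. We can therefore complete the series with an error $O(q^2/R)$. Since $1-c_p(l)/(p-1)=\frac p{p-1}1_{p\nmid l}$, the completed series equals
\[
\frac{1_{c\in U(q)}}{|U(q)|}\prod_p\frac p{p-1}\mathbb E[1_{p\nmid l}]=\frac{1_{c\in U(q)}}{|U(q)|}\prod_p\Bigl(1-\frac{\chi(p)}{(p-1)(p-\chi(p))}\Bigr).\qedhere
\]
\end{proof}

For $(a,q)=1$ let $G(a/q)$ be the mean of $e(a|u|^2/q)$ over $U(q)$.

\begin{lemma}\label{local}
Let $u$ be uniformly distributed on $U(p^j)$. If $p$ is odd, then $|u|^2$ attains every nonzero class modulo $p$ and is equidistributed among the lifts of each class. If $p=2$ and $j\ge2$, it is equidistributed on the classes that are $1$ modulo $4$. Furthermore $G(a/q)\ll_\epsilon q^{-1+\epsilon}$, and for $x\equiv3\,(4)$,
\[
\sum_{q\ge1}\sum_{a\,(q)^*}G(a/q)^3e(-ax/q)=\mathfrak S(x)\asymp1.
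\]
\end{lemma}
\begin{proof}
Let $p$ be odd and $p\nmid n$. The congruence $k^2+l^2\equiv n\,(p)$ has $p-1-\chi(p)-(\frac np)>0$ solutions with $p\nmid l$, and Hensel's lemma applies in $l$. Hence $G(a/p)\ll1/p$ by the evaluation of Gauss sums, and $G(a/p^j)=0$ for $j\ge2$. For $p=2$, the square $l^2$ is equidistributed on the classes that are $1$ modulo $8$, while $k^2$ is $0$ or $4$ modulo $8$ equally often.

The bound for $G$ and the Euler product now follow from the Chinese Remainder Theorem. The factors at odd primes are $1+O(p^{-2})$. They are positive because every class modulo $p\ge3$ is a sum of three nonzero classes.
\end{proof}

\section{The Minor Arcs}\label{minor}
We now prove Proposition \ref{Pminor}. Apply Lemma \ref{vaughan} with $\phi(k)=\alpha k^2$ and $Y=\delta^{-C_0}$, where $C_0$ is a large absolute constant. We treat the two cases after a lemma on lattices.

\subsection{Lattices}
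For a lattice $\Gamma\subset\R^3$ let $n_\Gamma(\rho)$ be the number of $\mathbf v\in\Gamma$ with $|\mathbf v|_\infty\le\rho$.

\begin{lemma}\label{lattice}
We have $n_\Gamma(\rho)\gg\rho^3n_\Gamma(1)$ for $0<\rho\le1$. Let further $F$ be a real quadratic form and $\Omega\subset[-1,1]^3$ be convex, and suppose that $|\sum_{\mathbf v\in\Gamma\cap\Omega}e(F(\mathbf v))|\gtrsim n_\Gamma(1)$. Then there is $1\le q\lesssim1$ such that $\|qF(\mathbf v)\|\lesssim|\mathbf v|_\infty^2$ for all $\mathbf v\in\Gamma$.
\end{lemma}
\begin{proof}
Take a reduced basis $\mathbf v_1,\mathbf v_2,\mathbf v_3$ and put $T_i=1/|\mathbf v_i|_\infty$. Then $|\sum t_i\mathbf v_i|_\infty\asymp\max|t_i|/T_i$. Hence $n_\Gamma(\rho)\asymp\prod(1+\rho T_i)$, which gives the first claim.

Write $F=\sum_{i\le j}\gamma_{ij}t_it_j$. Call $i$ long if $T_i\ge\delta^{-C}$, with $C$ large. For long $i\le j$, fix the other coordinates by the pigeonhole principle and apply part (ii) or (iii) of Lemma \ref{weyl}. This gives a common $q\lesssim1$ with $\|q\gamma_{ij}\|\lesssim(T_iT_j)^{-1}$. The claim follows for vectors that involve only long indices. Every other vector has $|\mathbf v|_\infty\gtrsim1$, and for it the claim is trivial.
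\end{proof}

\subsection{Type II Sums}
Suppose that (II) holds. In this subsection the implied exponents do not depend on $C_0$. Put
\[
T=H/D=K/Z^2\ge Y/2.
\]

\subsubsection*{Step 1 -- Removing the Weight}
For given $l_1$, the integer $k_1$ lies in one class modulo $|z_1|^2$. Thus $E(z_1,z_2)\ll HK/Z^2=H^2/D$. By Lemma \ref{geom}(a), there are therefore $\gtrsim Z^2D$ pairs with
\[
|E(z_1,z_2)|\gtrsim H^2/D,\qquad D\lesssim|\Delta|\lesssim D.
\]
Fix such a pair. The lattice $\Z z_1+\Z z_2$ has $|\Delta|$ cosets, so one of them contributes $\gtrsim T^2$ to $|E(z_1,z_2)|$. On this coset write $w=w_0+t_1z_1+t_2z_2$, and put $r=\Re(\bar z_1z_2)$. Up to additive constants,
\[
l_1=\Delta t_2,\qquad l_2=-\Delta t_1,\qquad k_1=|z_1|^2t_1+rt_2,\qquad k_2=rt_1+|z_2|^2t_2.
\]
So $(t_1,t_2)$ runs through a convex subset of a square of side $H/|\Delta|$, and each copy of $\lambda$ depends on one variable. The coefficient of $t_1t_2$ in $\alpha(k_1^2-k_2^2)$ is $2\alpha P(z_1,z_2)$, where
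\[
P(z_1,z_2)=\Re(\bar z_1z_2)\bigl(|z_1|^2-|z_2|^2\bigr).
\]
Lemma \ref{weyl}(iii) applies if $C_0$ is large. By the pigeonhole principle we obtain one $q\lesssim1$ and a set $\mathcal G$ of $\gtrsim Z^2D$ of our pairs such that
\begin{equation}\label{good}
\|q\alpha P(z_1,z_2)\|\lesssim T^{-2}=Z^4/x\qquad\text{for }(z_1,z_2)\in\mathcal G.
\end{equation}

\subsubsection*{Step 2 -- Finding Lines}
The set $\mathcal G$ is sparse, because $z_1$ and $z_2$ are almost parallel. We show that it is dense on many lines. Put $S=x^{0.001}$ and $V=Z/S$, so that $\eta V^2\ge x^{0.008}$. For $v\in\Z[i]$ with $0<|v|\le V$ and any $\Theta>0$ we have
\begin{equation}\label{strip}
\#\{z:|z|\le4Z,\ 0<|\Im(\bar vz)|\le\Theta\}\ll\Theta Z/|v|.
\end{equation}
Indeed, if $v$ has content $g$, these points lie on at most $2\Theta/g$ lines, each containing $O(Zg/|v|)$ of them. Also, only two primitive $z$ have $\Im(\bar vz)=0$.

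Let $\mathcal G_v$ be the set of pairs in $\mathcal G$ with $|\Im(\bar vz_1)|\le\eta ZV$. For a fixed pair, this condition together with $|v|\le V$ defines a symmetric convex region of area $\gg\eta V^2$. Such a region contains $\gg\eta V^2$ nonzero lattice points. Hence
\[
\sum_{0<|v|\le V}|\mathcal G_v|\gtrsim V^2D^2.
\]
On the other hand, \eqref{strip} and Lemma \ref{geom}(a) give $|\mathcal G_v|\lesssim D^2V/|v|$. It follows that $\gtrsim V^2$ values of $v$ satisfy both $|v|\gtrsim V$ and $|\mathcal G_v|\gtrsim D^2$.

Fix such a $v$. For a pair in $\mathcal G_v$, the lines through $v$, $z_1$ and $z_2$ make angles $\lesssim\eta$ with each other. Thus $|\Im(\bar vz_j)|\le\Theta$ for both $j$, with some $\Theta\lesssim\eta ZV$. Discard the $\lesssim D$ pairs for which one of these imaginary parts vanishes. For each remaining pair and each integer $1\le t\le S$, both $z_1-tv$ and $z_2-2tv$ lie in the set \eqref{strip}, which has $\lesssim D$ elements. By the pigeonhole principle there are $y_1,y_2$ such that
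\[
(y_1+tv,\ y_2+2tv)\in\mathcal G\qquad\text{for }\gtrsim S\text{ integers }1\le t\le S.
\]

\subsubsection*{Step 3 -- Rational Approximation}
On this line $P$ is a quartic in $t$ with leading coefficient $P(v,2v)=-6|v|^4$. By \eqref{good} and Lemma \ref{weyl}(i) there is $q_v\lesssim1$ with
\[
\|q_v\alpha|v|^4\|\lesssim Z^4/(xS^4)=V^4/x.
\]
Fix popular values of $q_v$ and $\Im v$. The bound then holds for $\gtrsim V$ values of $\Re v\in[-V,V]$. A second application of Lemma \ref{weyl}(i) gives $q'\lesssim1$ with $\|q'\alpha\|\lesssim1/x$. Both applications are valid for large $C_0$, since $V^4/x\le Z^4/x\le4/Y^2$. This settles case (II), and we now fix $C_0$.

\subsection{Type I Sums and Proof of Proposition \ref{Pminor}}
Suppose that (I) holds, so that $Z^2\lesssim K$. For $|z_1|,|z_2|\sim Z$ consider the lattice
\[
\Gamma(z_1,z_2)=\{(k_1/K,\ k_2/K,\ l/H):\ z_1|k_1+il,\ z_2|k_2+il\}.
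\]
Replace the absolute values in (I) by unimodular coefficients and apply Cauchy's inequality in $l$. This removes $\lambda$ and gives
\[
\sum_{z_1,z_2}\Bigl|\sum_{\substack{\mathbf v\in\Gamma(z_1,z_2)\\k_1,k_2\in I,\ 1\le l\le H}}e\bigl(\alpha(k_1^2-k_2^2)\bigr)\Bigr|\gtrsim K^2H.
\]
Call a point degenerate if $k_1+il=0$ or $k_2+il=0$. Counted over all pairs $(z_1,z_2)$, the degenerate points in the unit cube number at most $Z^2(Z^2+K)x^{o(1)}=K^2x^{o(1)}$. Any other point lies in $O(\tau(k_1^2+l^2)^2\tau(k_2^2+l^2)^2)$ of the lattices. So Lemma \ref{div} gives $\sum_{z_1,z_2}n_\Gamma(1)\lesssim K^2H$.

Hence there is a family of pairs with $\sum n_\Gamma(1)\gtrsim K^2H$, for each of which the exponential sum is $\gtrsim n_\Gamma(1)$. Apply Lemma \ref{lattice} and pass to a subfamily with a common $q\lesssim1$. Put $\rho=x^{-0.01}$. For this subfamily $\sum n_\Gamma(\rho)\gtrsim\rho^3K^2H$, and every point counted satisfies
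\[
\|q\alpha(k_1^2-k_2^2)\|\lesssim\rho^2.
\]
The degenerate points are negligible here. By Lemma \ref{div}, the squares of the multiplicities of the other points have sum $\lesssim\rho^3K^2H$. Cauchy's inequality now shows that there are $\gtrsim\rho^3K^2H$ distinct points.

Fix $k_2$ and $l$ so that $\gtrsim\rho K$ values of $k_1\in[-\rho K,\rho K]$ occur. Lemma \ref{weyl}(i) gives $q'\lesssim1$ with $\|q'\alpha\|\lesssim\rho^2/(\rho K)^2=1/x$. This completes the proof of Proposition \ref{Pminor}.\qed

\section{$L^\fq$ Estimate}\label{Lq}
We prove Proposition \ref{PLq}. Constants may depend on $\epsilon$, and we may take $H$ to be an integer. The number of solutions of $k^2+l^2=k'^2+l'^2$ with $k,k'\le K$ and $l,l'\le H$ is at most
\begin{equation}\label{energy}
KH+\sum_{l\ne l'}\tau(|l-l'|)\tau(l+l')\ll KH\LL^2.
\end{equation}
Using this with $H$ in place of $K$, the terms with $k\le H$ have $\fq$-th moment $\ll H^{2\fq-2}\LL^2$, which is acceptable as $\fq>2$. Split the other $k$ dyadically. The claimed bound increases with $K$, and the hypothesis on $H$ persists when $K$ decreases. So we may assume that $K/2<k\le K$.

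Call the sum $S(\alpha)$. Let $0<\delta\le1$, and let $\alpha_1,\dots,\alpha_R$ be $K^{-2}$-separated points with $|S(\alpha_r)|\ge\delta KH$. It suffices to prove
\begin{equation}\label{goal}
R\delta^2\ll\LL^{O(1)}R^{1/3-\epsilon/4}.
\end{equation}
Indeed, this gives $R\ll\LL^{O(1)}\delta^{-\fq}$. The set where $|S|\ge\delta KH$ then has measure $\ll\LL^{O(1)}\delta^{-\fq}K^{-2}$, and we sum over dyadic $\delta\ge K^{-1}$. Smaller values contribute at most $H^{\fq}$.

The large sieve and \eqref{energy} give $R\delta^2\ll\LL^2K/H\le\LL^2K^{2/5-\epsilon}$. This implies \eqref{goal} if $R\ge K^{6/5-2\epsilon}$. We may therefore assume
\begin{equation}\label{Rsmall}
K\ge R^{5/6+\epsilon},\qquad H\ge R^{1/2}.
\end{equation}
Divide $\R/\Z$ into arcs of length $H^{-2}$. Keeping a proportion $\gg1/\LL$ of the points, we may also assume that every occupied arc contains between $M$ and $2M$ of them, for some $M\ge1$.

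\subsubsection*{The Case $M\le R^{1/2}$}
Put $f_X(\alpha)=\sum_{n\le X}e(\alpha n^2)$. Choose unimodular $\epsilon_r$ with $\epsilon_rS(\alpha_r)=|S(\alpha_r)|$. As in the Hal\'asz--Montgomery method, Cauchy's inequality gives
\begin{equation}\label{halasz}
\delta^2R^2KH\le\sum_{k\le K}\sum_{l\le H}\Bigl|\sum_r\epsilon_re\bigl(\alpha_r(k^2+l^2)\bigr)\Bigr|^2\le\sum_{r,s}|f_K(\alpha_r-\alpha_s)f_H(\alpha_r-\alpha_s)|.
\end{equation}
We estimate the two factors separately in mean square. With $B(h)=\sum_re(\alpha_rh)$,
\[
\sum_{r,s}|f_H(\alpha_r-\alpha_s)|^2=\sum_{l,l'\le H}|B(l^2-l'^2)|^2\le HR^2+2\sum_{h\le H^2}\tau(h)|B(h)|^2.
\]
Our points split into $O(M)$ sets that are $H^{-2}$-separated, so the large sieve gives $\sum_{h\le H^2}|B(h)|^2\ll H^2MR$. We use this for the $h$ with $\tau(h)\le R^{\epsilon/4}$. The other $h$ contribute at most $R\sum_{h\le H^2}\tau(h)^{1+4/\epsilon}\ll H^2R\LL^{O(1)}$. Thus
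\[
\sum_{r,s}|f_H(\alpha_r-\alpha_s)|^2\ll\LL^{O(1)}H^2R^{1+\epsilon/4}(M+R/H).
\]
The same bound holds with $K$ and $1$ in place of $H$ and $M$. By \eqref{halasz} and \eqref{Rsmall},
\[
R\delta^2\ll\LL^{O(1)}R^{\epsilon/4}\Bigl(1+\frac RK\Bigr)^{1/2}\Bigl(M+\frac RH\Bigr)^{1/2}\ll\LL^{O(1)}R^{\epsilon/4}R^{1/12-\epsilon/2}R^{1/4},
\]
which is \eqref{goal}.

\subsubsection*{The Case $M>R^{1/2}$}
Here we use that the sum over $l$ is essentially constant on each arc. Let $\beta$ be the left endpoint of an occupied arc, and put $g_{k,m}(\beta)=\sum_lc_{k,l}(l/H)^{2m}e(\beta l^2)$. For $0\le t\le H^{-2}$, expanding $e(tl^2)$ in a power series gives
\[
|S(\beta+t)|^2\ll\sum_{m\ge0}\frac{(2\pi)^m}{m!}\Bigl|\sum_ke(\beta k^2)g_{k,m}(\beta)e(tk^2)\Bigr|^2.
\]
The frequencies $k^2$ are $K$-separated and at most $K^2$. Let $t_r\in[0,H^{-2}]$ be $K^{-2}$-separated. For any coefficients $d_k$, Gallagher's Sobolev inequality and the mean value theorem for exponential sums give
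\[
\sum_r\Bigl|\sum_kd_ke(t_rk^2)\Bigr|^2\ll K^2(H^{-2}+K^{-1})\sum_k|d_k|^2\ll K\sum_k|d_k|^2.
\]
Summing over the occupied arcs, we obtain
\[
R\delta^2K^2H^2\ll K^2\sup_{k,m}\sum_\beta|g_{k,m}(\beta)|^2.
\]
The large sieve applied to $g_{k,m}^2$, together with \eqref{energy}, gives $\sum_\beta|g_{k,m}(\beta)|^4\ll H^4\LL^2$. There are at most $R/M$ occupied arcs, so Cauchy's inequality yields
\[
R\delta^2\ll\LL(R/M)^{1/2}\le\LL R^{1/4}.
\]
This proves \eqref{goal}, and with it Proposition \ref{PLq}.\qed

\section{Conclusion}\label{conc}
Put
\[
F(n)=\Lambda(n)\sum_{\substack{n=k^2+l^2\\1\le k\le K,\ 1\le l\le H}}\Lambda(l),\qquad S(\alpha)=\sum_nF(n)e(\alpha n).
\]

\begin{proof}[Proof of Theorem \ref{asymp}]
We may assume $\epsilon<1/6$. We have $R(x,H)=\int_0^1S(\alpha)^3e(-\alpha x)\,d\alpha$. Let $Q=\LL^B$, and let the major arcs consist of the points $a/q+\beta$ with $q\le Q$, $(a,q)=1$ and $|\beta|\le Q/x$.

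Apply Proposition \ref{Pminor} with $\lambda(l)=\LL^{-1}\Lambda(l)e(\alpha l^2)$. For any given $A'$ it shows that $S(\alpha)\ll KH\LL^{-A'}$ on the minor arcs, provided that $B$ is large. By Proposition \ref{PLq} the minor arcs contribute
\[
\ll(KH)^3x^{-1}\LL^{O_\epsilon(1)-(3-\fq)A'}.
\]
This is admissible for large $A'$, because $\fq<3$ and $(KH)^3x^{-1}=H^3x^{1/2}$.

On a major arc, sort $u$ into classes modulo $q$ and into $\LL^{O(1)}$ rectangles on which $e(\beta|u|^2)$ is nearly constant. Proposition \ref{Pmajor} gives, for any $A''$,
\[
S(a/q+\beta)=\fc\,G(a/q)\,\mathcal I(\beta)+O(KH\LL^{-A''}),\qquad\mathcal I(\beta)=\int_0^K\!\!\int_0^He\bigl(\beta(s^2+t^2)\bigr)\,dt\,ds.
\]
We have $\mathcal I(\beta)\ll KH(1+x|\beta|)^{-1/2}$. Together with Lemma \ref{local}, this allows us to complete the singular series and the singular integral with an error $O(H^3x^{1/2}Q^{-1/2})$. The series is $\mathfrak S(x)\asymp1$. The positive octant of a ball of radius $\sqrt y$ has volume $\frac\pi6y^{3/2}$, so Fourier inversion gives
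\[
\int_\R\mathcal I(\beta)^3e(-\beta x)\,d\beta=\frac\pi4\int_{[0,H]^3}(x-|\mathbf t|^2)_+^{1/2}\,d\mathbf t\asymp H^3x^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a small $\sigma>0$ with $(1-2\sigma)\theta>3/10$, and put $H=x^{(1-2\sigma)\theta}$. Call $(k,l)$ bad if $k\le Kx^{-\sigma}$, or if one of $l$ and $k^2+l^2$ is a proper prime power. There are $O(KHx^{-\sigma})$ bad pairs, so their contribution $S_0$ to $S$ is $O(KHx^{-\sigma}\LL^2)$.

Proposition \ref{PLq} applies to both $S$ and $S_0$. By H\"older's inequality, the solutions that involve a bad pair contribute $O(H^3x^{1/2-\sigma'})$ to $R(x,H)$, for some $\sigma'>0$. By Theorem \ref{asymp} there is therefore a solution without bad pairs. Its three primes satisfy $p_j\ge x^{1-2\sigma}$, and hence $l_j\le H\le p_j^\theta$.
\end{proof}

For Theorem \ref{roth} we follow the last two sections of \cite{gri} and use two known results.

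The first is the transference theorem of Green and Tao \cite[Proposition 5.1]{gt06}. Let $N$ be prime and $0\le f\le\nu$ on $\Z/N\Z$. Suppose that $\sum f\ge\rho N$, that $|\hat\nu(a/N)-N1_{a=0}|\le\kappa N$ for all $a$, and that $\sum_a|\hat f(a/N)|^s\le CN^s$ for some $2<s<3$. Then
\[
\sum_{m,d}f(m)f(m+d)f(m+2d)\ge\bigl(c(\rho)-O_{\rho,C,s}(\kappa)\bigr)N^2,\qquad c(\rho)>0.
\]

The second is Bourgain's lemma \cite{bou}, in the form given in \cite[Lemma 6.1]{gri}. If $\gamma_1,\dots,\gamma_R$ are $1/N$-separated and $2\le Q\le N/2$, then
\begin{equation}\label{bourgain}
\sum_{r,r'}\sum_{q\le Q}\frac1q\sum_{\substack{a\,(q)\\\|\gamma_r-\gamma_{r'}-a/q\|\le Q/N}}\frac1{1+N\|\gamma_r-\gamma_{r'}-a/q\|}\ll_\epsilon\Bigl(RQ^\epsilon+\frac{R^2Q}N+\frac{R^2}{Q^2}\Bigr)\log Q.
\end{equation}

\begin{proof}[Proof of Theorem \ref{roth}]
Put $H=x^\theta$. A prime has at most two representations $k^2+l^2$ with $k,l\ge1$. Proper prime powers and pairs with $l\le x^{0.1}$ are negligible. Apply Proposition \ref{Pmajor} to $[1,K]\times[1,H]$ and to $[K/4,K/2]\times[1,H/4]$. This shows that $|\mathcal P_\theta\cap[1,x]|\asymp KH\LL^{-2}$. So if $\mathcal A$ is our subset, then $\sum_{n\in\mathcal A,\,n\le x}F(n)\gg KH$ for arbitrarily large $x$. By the same proposition this remains true for the range $\rho_0x<n\le x$, with a small fixed $\rho_0>0$.

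\emph{The majorant.} Let $W=2\prod_{p\le w}p$ with $w$ a large constant, and let $x$ be large in terms of $w$. Choose a prime $N$ with $y_0=x-WN\in[\rho_0x/2,\rho_0x]$. On $(y_0,x]$ the density of $s^2+t^2$, for $(s,t)\in[0,K]\times[0,H]$, is
\[
\varrho(y)=\tfrac12\arcsin\min(1,H/\sqrt y)\asymp\eta.
\]
Let $\omega(b)/W$ be the proportion of $u\in U(W)$ with $|u|^2\equiv b\,(W)$. Classes with $\omega(b)=0$ contribute negligibly to $\sum F(n)$. For any other $b$, let $\mathcal J$ be the set of the $N$ integers $m$ with $y_0<Wm+b\le x$, and define on $\mathcal J$
\[
\nu(m)=\frac{F(Wm+b)}{\fc\,\omega(b)\,\varrho(Wm+b)}.
\]
Since $\sum_b\omega(b)=W$, we can choose $b$ and a third $\mathcal J'$ of $\mathcal J$ such that $f(m)=\nu(m)1_{\mathcal J'}(m)1_{\mathcal A}(Wm+b)$ satisfies $\sum f\ge\rho N$. Here $\rho>0$ does not depend on $w$.

\emph{Pseudorandomness.} Cut $[1,K]\times[1,H]$ into $\LL^{O_A(1)}$ rectangles, and treat $1_{(y_0,x]}/\varrho$ as constant on each. This changes $\hat\nu$ by $O(N\LL^{-A})$. Detect the class $b$ with additive characters. Proposition \ref{Pminor} then gives $\hat\nu(\gamma)\ll N\LL^{-A}$, unless $\gamma=a/q+\beta$ with $(a,q)=1$ and $q,\,N|\beta|\le\LL^{O_A(1)}$. For such $\gamma$, Proposition \ref{Pmajor} on a finer grid gives
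\[
\hat\nu(\gamma)=G_b(a/q)\sum_{m\in\mathcal J}e(\beta m)+O(N\LL^{-A}).
\]
Here $G_b(a/q)$ is the mean of $e(a(|u|^2-b)/(qW))$ over the $u\in U(qW)$ with $|u|^2\equiv b\,(W)$. By Lemma \ref{local} it vanishes if $(q,W)>1$. Otherwise its modulus is $|G(a\overline W/q)|\ll_\epsilon q^{-1+\epsilon}$. Hence $\|\hat\nu-\hat1_{\mathcal J}\|_\infty\ll w^{-1/2}N$.

\emph{Restriction.} Let $\fq<3$ be an exponent given by Proposition \ref{PLq}, and fix $\fq<s<3$. That proposition and the Marcinkiewicz--Zygmund inequality give $\sum_a|\hat f(a/N)|^\fq\ll_W\LL^{O(1)}N^\fq$. So for large $B$, the frequencies with $|\hat f|\le N\LL^{-B}$ contribute $o(N^s)$ to the $s$-th moment.

Now let $\delta\ge\LL^{-B}$ be small, and let $\gamma_1,\dots,\gamma_R$ be the points $a/N$ with $|\hat f|\ge\delta N$. As in \eqref{halasz},
\[
\delta^2R^2N\ll\sum_{r,r'}|\hat\nu(\gamma_r-\gamma_{r'})|.
\]
Take $A=3B$ above and put $Q=\delta^{-3}$. Differences that are not within $Q/N$ of a fraction with denominator at most $Q$ contribute $O(\delta^{5/2}R^2N)$. To the others we apply \eqref{bourgain}. This gives $R\ll_\epsilon\delta^{-2-\epsilon}$ for every $\epsilon>0$. Hence $\sum_a|\hat f(a/N)|^s\ll N^s$, with a constant independent of $w$.

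If $w$ is large, the transference theorem now gives a weighted count $\gg N^2$ of progressions modulo $N$. They are progressions in $\Z$, since $f$ is supported on $\mathcal J'$. The trivial ones contribute $\ll_WN\eta^{-2}\LL^{O(1)}=o(N^2)$. So $\mathcal A\cap(y_0,x]$ contains a nontrivial progression, for arbitrarily large $x$.
\end{proof}

\end{document}
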